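\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Imprimitive modules of groups of Lie type]{A short proof that imprimitive irreducible modules of groups of Lie type are Harish-Chandra induced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
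In the study of maximal subgroups of classical groups one needs to know which irreducible modules of quasisimple groups are induced from proper subgroups. Hiss, Husen and Magaard proved that for groups of Lie type in non-defining characteristic, finitely many groups aside, every such module is Harish-Chandra induced. We give a short proof which needs no machine computation. Most non-parabolic subgroups of large order are removed by one elementary lemma on groups acting without fixed points on an abelian group.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible quasisimple subgroup of a finite classical group may lie in one of Aschbacher's geometric subgroups \cite{Asch}. For the class $\cC_2$ this means that the natural module is induced. A module for a finite group is called \emph{imprimitive} if it is induced from a proper subgroup, and that subgroup is then a \emph{block stabilizer}.

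For groups of Lie type in defining characteristic, the imprimitive irreducible modules were found by Seitz \cite{Seitz}. In the other characteristics the classification, begun by Hiss, Husen and Magaard \cite{HHM} and continued in \cite{HM,Klupsch}, rests on the following main result of their memoir.

\begin{thm}[{\cite[Theorem 6.1, Proposition 7.1]{HHM}}]\label{main}
Let $\hat G$ be a quasisimple group such that $G=\hat G/Z(\hat G)$ is of Lie type in characteristic~$p$. Assume that $G$ has no exceptional Schur multiplier, is not also of Lie type in another characteristic, and is not the Tits group. Let $K$ be an algebraically closed field with $\operatorname{char}K\neq p$, and let $M$ be an irreducible $K\hat G$-module induced from a maximal subgroup $\hat H$. Then $\hat H$ is parabolic, and $M$ is Harish-Chandra induced from a Levi complement of~$\hat H$.
\end{thm}

Apart from the Tits group, the hypothesis excludes $\PSL_2(q)$ for $q\le 9$, $\PSL_3(4)$, $\PSL_4(2)$, $\PSU_3(3)$, $\PSU_4(2)$, $\PSU_4(3)$, $\PSU_6(2)$, $\Sp_6(2)$, $\Omega_7(3)$, $\Omega_8^+(2)$, ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$, $F_4(2)$, ${}^2E_6(2)$ and the groups isomorphic to these.

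The only earlier proof known to us is that of \cite{HHM}, and we keep its plan. Small subgroups $H$ are removed by their order. For large ones we look for an element $t\notin H$ centralizing $H\cap H^t$, a criterion which \cite{HHM} traces back to Djokovi\'c and Malzan. The idea of finding $t$ inside a group $\langle A,A^t\rangle$ comes from \cite[Lemmas 2.3--2.5]{HHM}. When $H$ normalizes $A$ without centralizing it, those lemmas have extra hypotheses which must be verified case by case. This leads to long matrix calculations and to separate treatments of small fields, some by computer. Several families also need lists of generic character degrees.

Our main observation, Lemma~\ref{key}, is that such verifications disappear when $t$ lies in an abelian group on which $A$ has no fixed points. Neither this abelian group nor $A$ has to lie in~$G$. We can therefore work over the algebraic closure, or inside a larger group such as $D_4>B_3$ or $E_6>F_4$. One argument then covers Aschbacher's classes $\cC_2$ and $\cC_3$ in all classical types and over all fields, apart from some subgroups of small order. Another covers six families of subgroups in the exceptional groups.

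Like \cite{HHM}, we depend on the known subgroup structure of~$G$, and so on the classification of finite simple groups. We use \cite{Asch,KL,Liebeck,LS} and, in dimension at most $10$, the tables of \cite{BHR}. We also use a bound from \cite{LaSe} and a few entries of the Atlas \cite{Atlas}. No result of \cite{HHM} is assumed.

Section~\ref{gen} contains the two general lemmas. In Section~\ref{nonpar} we show that $\hat H$ is parabolic, and Section~\ref{par} finishes the proof.

\section{Generalities}\label{gen}

\subsection{Notation}
Groups and linear maps act on the right, and $x^y=y^{-1}xy$. After inflating $M$ we may assume that $\hat G$ is the universal cover of~$G$. By hypothesis this is the finite group of simply connected type, so $Z=Z(\hat G)$ has order prime to~$p$. Every maximal subgroup $\hat H$ of $\hat G$ contains~$Z$, and we put $H=\hat H/Z$.

We say that $H$ is \emph{ruled out} if no irreducible $K\hat G$-module is induced from~$\hat H$. This property is invariant under $\Aut(G)$. A sign $\epsilon$ is identified with $\pm1$, and $\SL_n^-$ means $\SU_n$.

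\subsection{Conditions for primitivity}
The first lemma is standard; compare \cite[Section 2.2]{HHM}.

\begin{lem}\label{basic}
Suppose that $M=\Ind_{\hat H}^{\hat G}(N)$ is irreducible.
\begin{itemize}
\item[(a)] We have $(\dim N)^2|G|\le |H|^2$.
\item[(b)] We have $\Hom_{\hat H\cap\hat H^g}(N^g,N)=0$ for all $g\in\hat G\setminus\hat H$.
\item[(c)] Let $t\in G\setminus H$ have a preimage $\hat t$ which is not conjugate to $\hat tz$ for any $1\ne z\in Z$. Then $t$ does not centralize $H\cap H^t$.
\end{itemize}
\end{lem}

\begin{proof}
As $Z$ acts by scalars, $\End_K(M)$ is spanned by $|G|$ elements. Since $\dim M=[G:H]\dim N$, this gives (a). By Mackey's formula, the one-dimensional space $\End_{\hat G}(M)$ is the direct sum of the spaces $\Hom_{\hat H\cap\hat H^g}(N^g,N)$ over the double cosets $\hat Hg\hat H$. The trivial double coset contributes, whence (b). If $t$ as in (c) centralized $H\cap H^t$, then $\hat t$ would centralize $\hat H\cap\hat H^{\hat t}$, contradicting (b).
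\end{proof}

Call $t\in G\setminus H$ a \emph{witness} if it centralizes $H\cap H^t$ and has a preimage as in~(c). A witness rules out~$H$. The condition on the preimage holds whenever the order of $t$ is prime to $|Z|$, and in particular for $p$-elements.

\begin{lem}\label{key}
Let $H$, $A$ and $T$ be subgroups of a group $\Gamma$, and let $r$ be a prime. Suppose that
\begin{itemize}
\item[(i)] $A$ is finite, $O_r(A)=1$, and $H$ normalizes $A$;
\item[(ii)] $T$ is an elementary abelian $r$-group normalized by $A$, it is completely reducible as an $\F_rA$-module, and $C_T(A)=1$.
\end{itemize}
Then every $1\neq t\in T$ lies outside $H$ and centralizes $H\cap H^t$.
\end{lem}

\begin{proof}
We may assume that $t$ generates the module~$T$. As $A\cap T\le O_r(A)=1$, we have $N_T(A)=C_T(A)=1$. Thus $t\notin H$, and $t$ is the only element of $T$ conjugating $A$ to~$A^t$.

By (ii), $T=[T,A]$. This group is generated by the $A$-conjugates of the commutators $[t,a]$ with $a\in A$. Hence $\langle A,A^t\rangle=AT$. Now $H\cap H^t$ normalizes $A$ and $A^t$, so it normalizes $O_r(AT)=T$. By uniqueness it centralizes~$t$.
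\end{proof}

If $r\nmid|A|$, then $O_r(A)=1$ and complete reducibility are automatic.

\section{Induction from non-parabolic subgroups}\label{nonpar}

\subsection{Outline of the strategy}
Throughout this section $H$ is a non-parabolic maximal subgroup of~$G$, which we have to rule out. By Lemma~\ref{basic}(a) we are done if $|H|^2<|G|$. We first treat the centralizers of field and graph automorphisms, which occur in both classical and exceptional groups. We then go through the other subgroups of these two kinds of groups.

\subsection{Centralizers of automorphisms}
Write $G=O^{p'}(\mathbf G^F)$ with $\mathbf G$ adjoint. We call $H$ a \emph{subfield subgroup} if $H=G\cap\mathbf G^{F_0}$, where $F_0$ is the Frobenius map of a rational structure on $\mathbf G$ and $F=F_0^e$ with $e>1$. This includes twisted subgroups such as those of type $\GU_n(q^{1/2})$ in $\PSL_n(q)$, but not the Suzuki and Ree groups.

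\begin{lem}\label{field}
Subfield subgroups are ruled out.
\end{lem}

\begin{proof}
Choose an $F_0$-stable maximal torus in an $F_0$-stable Borel subgroup~$\mathbf B$. The root subgroup $\mathbf X$ of the highest root is $F_0$-stable and normal in~$\mathbf B$. Take $t\in\mathbf X^F\setminus\mathbf X^{F_0}$.

If $s\in H\cap H^t$, then $F_0$ fixes $s$ and $tst^{-1}$. So $s$ centralizes the non-trivial element $t^{-1}F_0(t)$ of~$\mathbf X$. Distinct root subgroups meet trivially, so the Bruhat decomposition of $s$ shows that $s$ normalizes~$\mathbf X$. It acts on $\mathbf X$ by a scalar, which must be~$1$. Hence $t$ is a witness.
\end{proof}

\begin{lem}\label{graph}
The maximal subgroups of the following types are ruled out:
\begin{itemize}
\item[(a)] $\Sp_n(q)$ in $\PSL_n^\epsilon(q)$; $\Sp_{n-2}(q)$ in $\Omega_n^\epsilon(q)$ for even $q$; $F_4(q)$ in $E_6^\epsilon(q)$;
\item[(b)] $G_2(q)$ in $\Omega_7(q)$ for odd $q$, and in $\Sp_6(q)$ for even $q$.
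\end{itemize}
\end{lem}

\begin{proof}
(a) Up to an automorphism, $H=C_G(\theta)$ for the standard graph involution~$\theta$. In the simply connected algebraic group, $\theta$ swaps the factors of a subgroup $\SL_2\times\SL_2$ belonging to two non-adjacent simple roots. Let $F_q$ be the standard Frobenius map. Then $\hat G$ is the fixed group of $F_q$ if $\epsilon=+$, and of $\theta F_q$ if $\epsilon=-$.

Let $r$ be an odd prime dividing $q(q^2-1)$. An element of order $r$ in $\SL_2(q)$ is conjugate to its inverse in $\SL_2(\bar\F_p)$. By Lang's theorem there is therefore $g\in\SL_2(\bar\F_p)$ of order $r$ with $F_q(g)=g^\epsilon$. The element $\hat t=(g,g^{-1})$ lies in $\hat G$ and is inverted by~$\theta$. Let $t$ be its image in~$G$. Lemma~\ref{key}, with $A=\langle\theta\rangle$ and $T=\langle t\rangle$, shows that $t$ lies outside $H$ and centralizes $H\cap H^t$.

If $p$ is odd, take $r=p$. If $p=2$, then $|Z|$ divides $q-\epsilon$, and we take $r$ dividing $q+\epsilon$. This gives a witness unless $(q,\epsilon)=(2,-)$. In that case take $r=3$. By hypothesis either $Z=1$, or $\hat G=\SU_n(2)$ with $n\ge8$. In the latter group $\hat t$ has eigenvalue $1$ with multiplicity $n-4>2$, and two other eigenvalues of multiplicity~$2$. So $\hat t$ is not conjugate to any other scalar multiple of itself.

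(b) Let $\theta$ be the standard triality of $\mathrm{Spin}_8^+(q)$. It cyclically permutes the factors of the subgroup $\SL_2(q)^3$ belonging to the end nodes. Let $\sigma$ be the graph involution swapping the last two factors. We may identify $G$ and $H$ with the images in $\POm_8^+(q)$ of the fixed groups of $\sigma$ and of~$\theta$, respectively.

Since $q\ge4$, there is $g\in\SL_2(q)$ of prime order $r\ge5$. Apply Lemma~\ref{key} in $\Aut(\POm_8^+(q))$ to $A=\langle\theta\rangle$ and
\[
T=\{(g^a,g^b,g^c)\mid a+b+c=0\}.
\]
The element $(g^{-2},g,g)$ of $T$ lies in $G$ and is a witness.
\end{proof}

\subsection{The classical groups}
Let $G$ be one of $\PSL_n(q)$, $\PSU_n(q)$ with $n\ge3$, $\PSp_n(q)$ with $n\ge4$, or $\POm_n^\epsilon(q)$ with $n\ge7$, where $q$ is odd if $n$ is odd in the last case. Let $V$ be the natural module, $k$ its field of scalars, and $\Omega\le\GL(V)$ the corresponding quasisimple group. When calculating on $V$ we replace $H$ by its preimage in~$\Omega$. The defining form $(\ ,\ )$, if there is one, is linear in the first variable, and $Q$ is the quadratic form in the orthogonal case. A bar on a scalar denotes the $q$th power.

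By Aschbacher's theorem, $H$ belongs to one of the classes $\cC_1,\dots,\cC_8$ or to the class $\mathcal S$ of almost simple irreducible subgroups. We use the definitions and the types of \cite[Tables 3.5.A--F]{KL}.

\subsubsection{Subgroups of type $\cC_1$}

\begin{lem}\label{c1}
Non-parabolic subgroups in $\cC_1$ are ruled out.
\end{lem}

\begin{proof}
The stabilizer of a non-singular point in an orthogonal group of characteristic $2$ occurs in Lemma~\ref{graph}. Otherwise $H$ is the stabilizer of the summands in a decomposition $V=X\perp Y$ with $0<\dim X\le\dim Y$. Choose $0\ne x\in X$ and a singular vector $0\neq y\in Y$. Consider the Eichler transformation
\[
t\colon v\mapsto v+(v,x)y-\eta(v,y)x-\kappa(v,y)y .
\]
Here $(\eta,\kappa)=(-1,0)$ in the symplectic case and $(\eta,\kappa)=(1,Q(x))$ in the orthogonal case. In the unitary case $\eta=1$ and $\kappa+\bar\kappa=(x,x)$, with $\kappa=0$ if $(x,x)=0$. Then $t$ is a $p$-element of~$\Omega$.

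The space $Xt$ is the graph of the non-zero map $X\to Y$, $u\mapsto(u,x)y$, so $t\notin H$. An element $s\in H\cap H^t$ stabilizes $X$, $Y$ and $Xt$, and therefore commutes with this map. Hence $ys=cy$ and $xs=\bar c^{-1}x$ for some scalar~$c$. If $\kappa\ne0$, then $x$ is non-singular and so $c\bar c=1$. Now $t^s$ is given by the displayed formula with $xs,ys$ in place of $x,y$, and this substitution changes nothing. So $t$ is a witness.
\end{proof}

\subsubsection{Subgroups of type $\cC_2$ or $\cC_3$}

\begin{lem}\label{c23}
Subgroups in $\cC_2\cup\cC_3$ are ruled out, except possibly those of the types
\[
\GL_1^\epsilon(q^n),\qquad \GU_1(q)\wr S_n,\qquad \GO_1(q)\wr S_n,\qquad \GO_2^-(q)\wr S_{n/2}.
\]
\end{lem}

\begin{proof}
The group $H$ normalizes a commutative semisimple subalgebra $E\ne k$ of $\End_k(V)$. For $\cC_2$ it is spanned by the projections onto the summands, and for $\cC_3$ it is the extension field. We use boldface for extension of scalars to~$\bar\F_p$. Then $\mathbf V=V_1\oplus\dots\oplus V_m$ is the sum of the eigenspaces of~$E$, and $H$ permutes the~$V_i$. Fix a prime $l\ne p$. Let $A\le\GL(\mathbf V)$ consist of the maps acting on each $V_i$ as some $l$th root of unity. Then $H$ normalizes~$A$.

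For $E$-submodules $0\ne W\le W'\ne V$, put
\[
J=\{f\in\End_k(V)\mid Vf\le W,\ W'f=0\}.
\]
This is an $E$-bimodule with $J^2=0$. Let $J_1$ be the span of the $af-fa$ with $a\in E$ and $f\in J$. Then $\mathbf J_1$ is the sum of the off-diagonal blocks $\mathbf J\cap\Hom(V_i,V_j)$, $i\ne j$. So $A$ and $T=1+\mathbf J_1$ satisfy the hypotheses of Lemma~\ref{key}, with $r=p$. It remains to choose $W$ and $W'$ so that $T\cap\Omega\neq1$.

If $G$ is linear, let $W=W'$ be any proper non-zero submodule. One exists because type $\GL_1(q^n)$ is excluded. As $W$ and $V/W$ together involve at least two eigenspaces, $J_1\ne0$. Also $1+J_1\le\Omega$.

In the other cases $E$ is stable under the adjoint map $f\mapsto f^*$. Either $H$ is of type $\GL_{n/2}$ or $\GU_{n/2}$, or the form is an orthogonal sum or the trace of a form of the same kind over~$E$. With the four listed types excluded, in each case $V$ contains a totally singular free $E$-submodule $W$ of rank~$1$. If $G$ is orthogonal and $H$ is of type $\GL_{n/2}$ or $\GU_{n/2}$, then $n/2\geq4$, and we choose $W$ of rank~$2$ instead. Put $W'=W^\perp$.

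Now $J_1^*=J_1\ne0$. For $f\in J_1$, the map $1+f-f^*$ preserves the form, and also $Q$ in the orthogonal case. It lies in the unipotent radical of the stabilizer of~$W$, and hence in $T\cap\Omega$. So it suffices to show that $*$ is not the identity on~$J_1$.

This is clear for unitary $G$, where $*$ is semilinear. Otherwise we may check it on~$\mathbf J_1$, using a map $f\colon v\mapsto(v,x)y$ with non-zero $x,y\in\mathbf W$. If the $V_i$ are mutually orthogonal, take $x\in V_1$ and $y\in V_2$. If not, then $H$ is of type $\GL_{n/2}$ or $\GU_{n/2}$, and $V_1,V_2$ are totally singular. For orthogonal $G$ take independent $x,y\in V_1$. For symplectic $G$ these types require $q$ to be odd, and $x=y\in V_1$ gives $f^*=-f\ne f$.
\end{proof}

\subsubsection{The other geometric subgroups}

Let $d$ be the dimension of the algebraic group underlying~$G$. The order formulas give $|G|>q^{d-2}$.

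\begin{lem}\label{geom}
All subgroups in $\cC_2\cup\dots\cup\cC_8$ are ruled out.
\end{lem}

\begin{proof}
Suppose that $q$ is even, $G=\Sp_n(q)$, and $H$ is the isometry group of a quadratic form~$Q$. Take $y\ne0$ with $Q(y)=0$, and let $t$ be the transvection $v\mapsto v+(v,y)y$. Then $Q(vt)-Q(v)=(v,y)^2$. So $t\notin H$, and $H\cap H^t$ fixes~$y$. Thus $t$ is a witness.

After this and Lemmas~\ref{field}, \ref{graph} and~\ref{c23}, only the following types remain. By their description in \cite[Chapter 4]{KL}, they have order at most $h$ in~$G$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}\hline
\text{Type of }H& h\\ \hline
\GL_1^\epsilon(q^n)& n(q^n-\epsilon)/(q-\epsilon)\\
\GU_1(q)\wr S_n&(q+1)^{n-1}n!\\
\GO_1(q)\wr S_n,\ q\text{ odd}&2^{n-1}n!\\
\GO_2^-(q)\wr S_{n/2}&(2q+2)^{n/2}(n/2)!\\
\text{orthogonal in }\PSL_n^\epsilon(q),\ q\text{ odd},\ n\ge3&\gcd(2,n)\,q^{n(n-1)/2}\\
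\cC_6\text{ in }\PSL_n^\epsilon(q),\ n=r^m&n^2|\Sp_{2m}(r)|\\
\cC_6\text{ in }\PSp_n(q)\text{ or }\POm_n^+(q),\ n=2^m,\ q\text{ odd}&n^2|\GO_{2m}^\mp(2)|\\
\cC_4&|P_1||P_2|\\
\cC_7\text{ with }m\text{ factors}&|P_1|^m\,m!\\ \hline
\end{array}
\]
Here $P_i$ is the projective similarity group of the $i$th tensor factor. The closest tensor product case is $\Sp_2\otimes\Sp_4$ in $\POm_8^+(q)$, where $h<q^{13}$ and $d=28$.

Direct comparison gives $h^2\le q^{d-2}$ unless $G$ is one of
\begin{gather*}
\PSL_2(q),\quad \PSL_3(3),\quad \PSL_4(3),\quad \PSU_3(q)\ (q\le7),\quad \PSp_4(5),\\
\POm_8^+(3),\quad \PSU_5(2).
\end{gather*}
For the groups in the first line, the exact order of $G$ gives $h^2<|G|$. In $\POm_8^+(3)$ the comparison fails only for $\GO_1(3)\wr S_8$ and for~$\cC_6$. Both subgroups have the structure $2^6{:}A_8$, of order less than $3^{13}$. In $\PSU_5(2)$ it fails only for $3^4{:}S_5$. This subgroup has index $1408$, while the largest ordinary character degree of $G$ is $1215$ \cite{Atlas}. That degree bounds the dimension of every irreducible $KG$-module.
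\end{proof}

\subsubsection{Subgroups of type $\mathcal S$}

\begin{lem}\label{S}
Subgroups in $\mathcal S$ are ruled out.
\end{lem}

\begin{proof}
By Liebeck's theorem \cite[Theorem 4.2]{Liebeck}, one of the following holds:
\begin{itemize}
\item $|H|<|k|^{2n+4}$;
\item $H$ has socle $A_{n+1}$ or $A_{n+2}$, and $V$ is the fully deleted permutation module over $\F_p$;
\item $V$ is the exterior square of the natural module for a group of type~$A$, a $16$-dimensional spin module for type $B_4$ or $D_5$, a minimal module for type $E_6$ or $E_7$, or an $11$-dimensional module for~$M_{24}$.
\end{itemize}
For $n\ge11$ each alternative gives $|H|^2\le q^{d-2}$. The closest alternating cases are $A_{13}<\Omega_{12}^-(2)$, $S_{14}<\Sp_{12}(2)$ and $A_{16}<\Omega_{14}^+(2)$.

For $n\le10$ the maximal subgroups in $\mathcal S$ are listed in \cite[Chapter 8]{BHR}. Under our hypothesis on $G$, those with $|H|^2\ge|G|$ are among the following:
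\begin{itemize}
\item[(1)] $G_2(q)$ in $\Omega_7(q)$ or $\Sp_6(q)$;
\item[(2)] subgroups of type $B_3(q)$ or ${}^2D_4(q^{1/2})$ in $\POm_8^+(q)$;
\item[(3)] $A_5$ in $\PSL_2(11)$ or $\PSL_2(19)$, and $A_7$ or $M_{10}$ in $\PSU_3(5)$;
\item[(4)] $S_{10}$ in $\Sp_8(2)$, and $A_{12}$ in $\Omega_{10}^-(2)$;
\item[(5)] $\Omega_8^+(2)$ in $\POm_8^+(3)$.
\end{itemize}
Case (1) is Lemma~\ref{graph}(b). Triality maps the subgroups in (2) into $\cC_1$ and~$\cC_5$.

In (3) the indices are $11$, $57$, $50$ and $175$. The largest character degrees of $\hat G$ are $12$, $20$, $144$ and $144$, respectively \cite{Atlas}. So an irreducible $\Ind_{\hat H}^{\hat G}(N)$ requires $\hat H=2.A_5$ and $\dim N=1$, or $\hat H=3.A_7$ and $\dim N\le2$. In both cases $N$ is trivial, and then the induced module is reducible.

In (4), $V$ is the fully deleted permutation module. For $S_{10}$, let $t$ be the transvection belonging to a vector of weight~$4$. It centralizes $H_1=S_4\times S_6$. For $A_{12}$, three vectors of weight $4$ with disjoint supports span a totally singular $2$-space of~$V$. Let $t$ be the involution in the long root subgroup belonging to this space. It centralizes $H_1=(S_4\wr S_3)\cap A_{12}$. In both cases $H_1$ is maximal in $H$ and $C_H(H_1)=1$. Thus $t\notin H=N_G(H)$, so $H\cap H^t=H_1$ and $t$ is a witness.

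In (5) we may take $V=\Lambda/3\Lambda$, where $\Lambda$ is the $E_8$ lattice, and $H=W(E_8)'/\{\pm1\}$. A root sublattice $\Lambda_0$ of type $4A_2$ has index $9$ in $\Lambda$ and contains $3\Lambda_0^*$. Hence $3\Lambda_0^*/3\Lambda$ is a totally singular $2$-space of~$V$. Its long root subgroup $T=\langle t\rangle$ has order~$3$ and is normalized by the stabilizer $H_1$ of $\Lambda_0$ in~$H$. This stabilizer is the maximal subgroup $3^4{:}2^3.S_4$ of index $11200$. It acts irreducibly on $O_3(H_1)=3^4$, so it has no normal subgroup of order~$3$. Therefore $T\cap H=1$.

The group $C=C_{H_1}(t)$ has index at most $2$ in~$H_1$. By \cite{Atlas}, a maximal subgroup of $H$ with index dividing $22400$ is conjugate to $H_1$, or is $(3\times\PSU_4(2)){:}2$ of index $1120$. The latter group has no subgroup of index $10$ or $20$. So the only maximal subgroup of $H$ containing $C$ is $N_H(C)=H_1$. Since $C\le H\cap H^t<H$, every $s\in H\cap H^t$ normalizes~$T$. Then $tst^{-1}s^{-1}\in T\cap H=1$, and $t$ is a witness.
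\end{proof}

Lemmas~\ref{c1}, \ref{geom} and~\ref{S} together give the following.

\begin{prop}\label{classical}
If $G$ is classical, then every non-parabolic maximal subgroup is ruled out.
\end{prop}

\subsection{The exceptional groups}
Let $G$ be exceptional. The maximal subgroups with $|H|^2\ge|G|$ can be read off from the main theorem of Liebeck and Saxl \cite{LS}; see also \cite[Theorem 5]{AB}. Under our hypothesis, and up to automorphisms of $G$, a non-parabolic one is a subfield subgroup, or $F_4(q)$ in $E_6^\epsilon(q)$, or the normalizer of an $F$-stable subsystem subgroup $\mathbf H\le\mathbf G$ of one of the following types:
\begin{itemize}
\item[(I)] $A_1D_6$ in $E_7(q)$; $A_1E_7$ in $E_8(q)$;
\item[(II)] ${}^2D_5T_1$ in ${}^2E_6(q)$; $E_6^\epsilon T_1$ in $E_7(q)$; $B_4$, $D_4$ or ${}^3D_4$ in $F_4(q)$;
\item[(III)] $A_2^\epsilon$ in $G_2(q)$.
\end{itemize}
Here $T_1$ is a one-dimensional torus, and the subsystems $D_4$ and $A_2$ consist of long roots.

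\begin{prop}\label{exceptional}
If $G$ is exceptional, then every non-parabolic maximal subgroup is ruled out.
\end{prop}

\begin{proof}
By Lemmas~\ref{field} and~\ref{graph}, only (I)--(III) remain.

\emph{Case} (I). The group $H$ normalizes a subgroup $A\cong\SL_2(q)$ generated by two opposite root subgroups. Embed $A$ in a subsystem subgroup $\SL_3(q)$. There $A$ normalizes a group $T$ of order $q^2$, which is its natural module. Lemma~\ref{key} gives a witness.

\emph{Case} (II). If $\mathbf G$ has type $E_6$ or $E_7$, put $\Gamma=\mathbf G$ and $\mathbf L=\mathbf H$. If $\mathbf G$ has type $F_4$, embed it in a group $\Gamma$ of type $E_6$ as the fixed group of the graph involution. The roots of $\Gamma$ restrict to roots of~$\mathbf G$. Those which restrict to roots of $\mathbf H$ define a Levi subgroup $\mathbf L\ge\mathbf H$ of~$\Gamma$. For $\mathbf H=B_4$ we have $H\le\mathbf H\le\mathbf L=D_5T_1$, and for $\mathbf H=D_4$ we have $\mathbf L=N_\Gamma(\mathbf H)^\circ$.

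In every case $H$ normalizes the Levi subgroup~$\mathbf L$. Let $A$ be the $l$-torsion subgroup of the torus $Z(\mathbf L)^\circ$, for a large prime~$l\neq p$. Then $H$ normalizes~$A$, and every root of $\Gamma$ outside $\mathbf L$ is non-trivial on~$A$.

We take roots with respect to an $F$-stable maximal torus in an $F$-stable Borel subgroup of~$\mathbf H$. Let $\Delta$ be the set of roots of $\mathbf G$ outside $\mathbf H$ which are dominant for~$\mathbf H$. It is permuted by~$F$. In terms of the fundamental weights of~$\mathbf H'$, its elements are
\[
\omega_4,\omega_5\ \ (D_5),\qquad \omega_1,\omega_6\ \ (E_6),\qquad \omega_4\ \ (B_4),\qquad \omega_1,\omega_3,\omega_4\ \ (D_4).
\]
A sum of two weights from one of these lists is dominant and non-zero. It is neither in that list nor a root of~$\mathbf H$. So the sum of two elements of $\Delta$ is neither zero nor a root of~$\mathbf G$.

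It follows that the root subgroups of $\Gamma$ whose roots restrict to elements of $\Delta$ commute. Their product $T$ is an elementary abelian $p$-group with $C_T(A)=1$. It contains the product $\mathbf Y$ of the root subgroups of $\mathbf G$ belonging to~$\Delta$. As $\mathbf Y$ is a non-trivial connected $F$-stable unipotent group, $1\ne\mathbf Y^F\le T\cap G$. Lemma~\ref{key} gives a witness.

\emph{Case} (III). Here $q\ge5$, $Z=1$ and $H=\SL_3^\epsilon(q).2$. Suppose that $\Ind_H^G(N)$ is irreducible, so that $N$ is irreducible too. Lemma~\ref{basic}(a) gives
\[
(\dim N)^2\le 4(q^2-1)\frac{q^3-\epsilon}{q^3+\epsilon}<4q^2 .
\]
A non-trivial irreducible $K\SL_3^\epsilon(q)$-module has dimension at least $q^2-q$ by \cite{LaSe}. By Clifford's theorem, $N$ is therefore a linear character of the group $H/H'$ of order~$2$.

Regard $G$ as the automorphism group of the split octonions over~$\F_q$, with norm $Q$, polar form $(\ ,\ )$ and conjugation $x\mapsto\bar x$. Then $H$ is the stabilizer of a two-dimensional composition subalgebra $E=\F_q[x]$. The group $H'$ fixes~$x$, and the other elements of $H$ send $x$ to~$\bar x$.

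Put $y=x+e$, where $0\ne e\in E^\perp$ is singular. Then $y$ has the same trace and norm as~$x$. Isomorphisms between composition subalgebras extend to automorphisms \cite[Corollary 1.7.3]{SV}, so $y=xg$ for some $g\in G\setminus H$. We have $(\bar x,y)=(x,\bar y)$, and
\[
(x,y)-(x,\bar y)=(x,x-\bar x)=4Q(x)-(x+\bar x)^2\ne0
\]
because $E$ is separable. Hence an element of $H\cap H^g$ either fixes both $x$ and $y$ or conjugates both. So $N$ and $N^g$ agree on $H\cap H^g$, contrary to Lemma~\ref{basic}(b).
\end{proof}

\section{Induction from parabolic subgroups}\label{par}

The last step is the argument of \cite[Proposition 7.1]{HHM}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=\Ind_{\hat H}^{\hat G}(N)$. By Propositions~\ref{classical} and~\ref{exceptional}, $\hat H$ is parabolic. Let $P$ be an opposite parabolic subgroup, so that $L=\hat H\cap P$ is a Levi complement of both. Let $N_1$ be the inflation to $P$ of the restriction of $N$ to~$L$.

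By Mackey's formula, $\Hom_{\hat G}(M,\Ind_P^{\hat G}(N_1))$ has the non-zero summand $\Hom_L(N,N)$. As $M$ is irreducible, it embeds in $\Ind_P^{\hat G}(N_1)$. The two modules have the same dimension because $|P|=|\hat H|$. Thus $M\cong\Ind_P^{\hat G}(N_1)$, which is Harish-Chandra induced from~$L$.
\end{proof}

\end{document}
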